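\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\dm{DM}
\newcommand\mg{\mathcal{M}^{BM}_S}
\newcommand\thom{t_{hom}}
\newcommand\deff{D^{eff}_{\af^1}}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\trdeg{trdeg}

\begin{document}

\title{On perverse homotopy $t$-structures and stalks at fields:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem that the perverse homotopy $t$-structure on Beilinson motives over a base is detected by stalks at fields, including its non-degeneracy, exactness, and gluing statements. The main point is that a stalk of $y_*\q_Y$ lies, in an exact sequence, between cohomology groups of two schemes of small Krull dimension. The argument needs no spectral sequences, stratifications, or absolute purity, and $Y$ may be singular. For this reason it also applies to the $\delta$-homotopy $t$-structure on motivic spectra, with no primes inverted, over any separated noetherian base of finite dimension.
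\end{abstract}

\tableofcontents

\section*{Introduction}

We reprove the main result (Theorem 3.1.2) of Bondarko's paper \cite{bon}. It concerns the $t$-structure $\thom(S)$ on the category $\dm(S)$ of Beilinson motives that is generated by suitable twists of effective Chow motives over $S$. The theorem says that one can read off the position of a motive with respect to $\thom(S)$ from its stalks at fields over $S$. It also asserts that $\thom(S)$ is non-degenerate and compatible with gluing, that the functors $a^!$ are $t$-exact, and that the functors $a_*$ have bounded amplitude. We prove it for the same schemes and with the same definitions. One clause needs a correction: for $a$ of relative dimension $\le r$ the amplitude of $a_*$ is $[-r,0]$, while $[0,r]$ is printed in \cite{bon}; see Remark \ref{rmain}(1).

Let us recall the earlier proofs. Perverse homotopy $t$-structures were introduced by Ayoub in \S2.2 of \cite{ayo}. The difficult step in describing them by stalks is to bound the stalks of the generators $y_*\q_Y$, where $Y$ is regular and projective over $S$. In \cite{bon} this is done by cutting $Y$ into regular strata adapted to the given field, applying absolute purity to the strata, and quoting Soul\'e's vanishing theorem in $K$-theory \cite{sou}. Information is then carried from fields back to schemes by coniveau spectral sequences, which are constructed for finite type schemes and for their limits. Bondarko and D\'eglise \cite{bd} extended the theorem to other motivic categories (see also \cite{dfjk} for rational motivic spectra). Their proof likewise rests on regular generators, purity, and a niveau spectral sequence.

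Our observation is that the regularity of $Y$ is irrelevant to this bound. A field $K$ over $S$ is the residue field of a point $v$ of some $\af^N_S$. Let $T$ be the product over $S$ of $Y$ with the local scheme at $v$, and let $T^\circ\subset T$ be the complement of the fibre over $v$. Then the stalk of $y_*\q_Y$ at $K$ is squeezed between the cohomology of $T^\circ$ and that of $T$. These vanish above the respective Krull dimensions, and this gives exactly the required bound. As for the spectral sequences, a minimal support of a single cohomology class does all of their work. Alterations occur once, and only because the definition of $\thom(S)$ mentions regular schemes. If one uses all finite type schemes as generators, as in \cite{bd}, they disappear as well. Thus the same proof gives the theorem for $SH(S)$ with no hypothesis on resolution of singularities or purity.

Several ingredients are not ours. The vanishing of cohomology above the dimension (Proposition \ref{pvan}) goes back to Voevodsky \cite[Theorem 4.14]{voe}. The short proof that we include follows Morel \cite{morintro}, \cite[\S4]{mor}; see \cite[\S3]{ss} for general bases and \cite{bk} for a recent unstable version. Comparing a local scheme with its punctured spectrum is a classical way to bound cohomological dimension (cf.\ \cite[Theorem 3.30]{cm}), and Lemma \ref{lsupp} is a standard noetherian induction. The alteration argument of Lemma \ref{lalt} and the use of a $t$-decomposition in the final step are as in \cite{bon}. We write all these arguments out, and no result of \cite{bon} or \cite{bd} is used.

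The paper is arranged as follows. In \S\ref{sprel} we list the facts that we quote. In \S\ref{sstalks} we study stalks; the central statement there is Theorem \ref{test}. In \S\ref{smain} we deduce the main theorem and its extension to motivic spectra.

\section{Preliminaries: conventions, $t$-structures, and Beilinson motives}\label{sprel}

In \S\ref{sconv} we fix our conventions on schemes and dimension functions. In \S\ref{sts} and \S\ref{sdm} we state what we need on $t$-structures, motives, and alterations.

\subsection{Conventions and dimension functions}\label{sconv}

Schemes are separated, noetherian, and of finite Krull dimension. Closed subsets carry the reduced structure. Except in \S\ref{ssh}, the base $S$ is \emph{reasonable}, that is, of finite type over an excellent regular scheme of dimension $\le 2$.

A \emph{field over $S$} is a finitely generated extension $K$ of the residue field $k(s)$ of a point $s\in S$. A \emph{model} of $K$ is an integral finite type $S$-scheme with function field $K$. We regard the points of finite type $S$-schemes as fields over $S$.

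We fix a dimension function $\delta:S\to\z_{\ge 0}$, i.e., a function that drops by $1$ under immediate specializations, and we put
$$\delta(K)=\delta(s)+\trdeg(K/k(s)).$$
This defines a dimension function on each finite type $S$-scheme $X$ \cite[Corollaire 2.5.2]{ps}. We will only use that
\begin{equation}\label{edelta}
\delta(x')<\delta(x)\quad\text{whenever $x'\neq x$ is a specialization of $x$ in $X$.}
\end{equation}
The maximum of $\delta$ on $X$ is denoted by $\delta(X)$; we set $\delta(\emptyset)=\dim\emptyset=-\infty$.

\subsection{Generated $t$-structures: a reminder}\label{sts}

We write $C(A,B)$ for the morphisms in a category $C$ and index $t$-structures cohomologically. A $t$-structure is \emph{non-degenerate} if $\bigcap_n C^{\le n}=\bigcap_n C^{\ge n}=\{0\}$.

\begin{pr}[{\cite[Theorem A.1]{ajs}}]\label{pgen}
Let $C$ be a triangulated category with coproducts and let $E$ be a set of compact objects. There is a $t$-structure, said to be \emph{generated} by $E$, for which $C^{\le 0}$ is the smallest class that contains $E$ and is closed under $[1]$, extensions, and coproducts. An object $H$ lies in $C^{\ge 0}$ if and only if $C(e,H[l])=0$ for all $e\in E$ and $l<0$.
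\end{pr}

\subsection{On Beilinson motives and alterations}\label{sdm}

We denote by $\dm(X)$ the triangulated category of Beilinson motives over $X$ and by $\q_X$ its unit. We abbreviate the twist $(j)[j]$ to $\{j\}$ and put
$$h^n_j(X)=\dm(X)(\q_X,\q_X\{j\}[n]).$$
Let $D(X)$ be the derived category of Nisnevich sheaves of $\q$-vector spaces on smooth $X$-schemes of finite type, and let $\deff(X)$ be its $\af^1$-localization.

\begin{theo}[Cisinski--D\'eglise]\label{tcd}
Beilinson motives have the following properties.
\begin{enumerate}
\item\label{ifun} For $f$ of finite type there are adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$, compatible with composition and twists, and $f^*$ preserves units. We have $f_!\cong f_*$ if $f$ is proper, and $f^!\cong f^*\{N\}[N]$ if $f$ is smooth and $\Omega_f$ is free of rank $N$. For the projection $f:\af^N_X\to X$ we have $f_*f^*\cong\mathrm{id}$.

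\item\label{ibc} If $f$ and $g$ are finite type morphisms with the same target and $f',g'$ are their base changes along each other, then $f^!g_*\cong g'_*f'^!$.

\item\label{iloc} $\dm(\emptyset)=0$. For a closed immersion $i$ with open complement $u$ there are natural distinguished triangles $u_!u^*H\to H\to i_*i^*H$ and $i_*i^!H\to H\to u_*u^*H$.

\item\label{igen} $\dm(S)$ has coproducts. The objects $x_!\q_X\{j\}$, for $x:X\to S$ of finite type and $j\in\z$, are compact generators of it.

\item\label{icont} If $T$ is the limit of a filtered system of schemes $T_\lambda$ with affine transition morphisms, then $h^n_j(T)=\varinjlim h^n_j(T_\lambda)$.

\item\label{isheaf} $h^n_j(T)$ is a retract of $\varinjlim_{k\gg0}\deff(T)(\q\{k\},\q\{k+j\}[n])$.

\item\label{isplit} If $f:X'\to X$ is a finite universal homeomorphism or a finite \'etale surjection, then $\q_X$ is a retract of $f_*\q_{X'}$.
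\end{enumerate}
\end{theo}

\begin{proof}[References]
All references are to \cite{cd}. Parts \ref{ifun}--\ref{iloc} belong to the six functor formalism (Theorem 2.4.50 and \S14.2). In part \ref{igen}, for compactness see \S4.2. The twisted motives of smooth $S$-schemes generate by construction; by Zariski descent those with free $\Omega$ suffice, and these have the stated form by part \ref{ifun}. Part \ref{icont} is continuity, and part \ref{isplit} follows from separatedness and \'etale descent with rational coefficients (\S14.3, together with Proposition 2.1.9 and \S3.3). The colimit in part \ref{isheaf} computes morphisms in the stable $\af^1$-derived category (\S5.3), and $\dm(T)$ is a direct factor of that category (Theorem 16.2.13).
\end{proof}

\begin{theo}[de Jong {\cite[Theorem 5.13, Corollary 5.15]{dj}}; see also {\cite[\S4.1]{cd}}]\label{tdj}
If $X$ is integral and of finite type over an excellent scheme of dimension $\le 2$, then there is a projective, generically finite surjection $X'\to X$ with $X'$ integral and regular.
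\end{theo}

\section{On stalks of motives and dimension bounds}\label{sstalks}

In \S\ref{ssupp} we define stalks and relate them to the supports of cohomology classes. In \S\ref{svan} we recall why $h^n_j$ vanishes above the dimension. In \S\ref{sest} we prove the main estimate.

\subsection{Borel--Moore motives, stalks, and supports}\label{ssupp}

\begin{defi}\label{dstalk}
Let $H$ be an object of $\dm(S)$ and let $l,j\in\z$.

1. For $x:X\to S$ of finite type we put $\mg(X)=x_!\q_X$ and
$$H^l_j(X)=\dm(S)(\mg(X),H\{j\}[l])=\dm(X)(\q_X,x^!H\{j\}[l]).$$
The second expression provides restriction maps to the open subschemes of $X$.

2. The \emph{stalks} of $H$ at a field $K$ over $S$ are the groups $H^l_j(K)=\varinjlim H^l_j(U)$, where $U$ runs through the non-empty open subschemes of a model of $K$.
\end{defi}

The choice of a model does not matter, since any two models share a dense open subscheme. Each functor $H\mapsto H^l_j(K)$ turns distinguished triangles into long exact sequences. It also commutes with coproducts, because the objects $\mg(U)$ are compact.

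For a closed $Z\subset X$, the second triangle of Theorem \ref{tcd}(\ref{iloc}) applied to $x^!H$ gives an exact sequence
\begin{equation}\label{eloc}
H^{l-1}_j(X\setminus Z)\to H^l_j(Z)\to H^l_j(X)\to H^l_j(X\setminus Z)\to H^{l+1}_j(Z).
\end{equation}
In particular, $H^l_j(X_{red})=H^l_j(X)$. For $a:S'\to S$ of finite type and an object $G$ of $\dm(S')$, part \ref{ibc} of the same theorem gives
\begin{equation}\label{epush}
(a_*G)^l_j(X)=G^l_j(X\times_SS').
\end{equation}
Both (\ref{eloc}) and (\ref{epush}) are compatible with restriction to open subschemes of $X$.

\begin{lem}\label{lsupp}
1. Every $\alpha\in H^l_j(X)$ vanishes on the complement of a closed subset $Z\subset X$ such that $H^l_j(z)\neq0$ for each generic point $z$ of $Z$.

2. If all stalks of $H$ are zero, then $H=0$.
\end{lem}

\begin{proof}
1. As $X$ is noetherian, there is a minimal closed $Z$ with $\alpha|_{X\setminus Z}=0$. By (\ref{eloc}), $\alpha$ is the image of some $\beta\in H^l_j(Z)$. If $H^l_j(z)=0$ for a generic point $z$ of $Z$, then $\beta|_{Z\setminus Z'}=0$ for some closed $Z'\subset Z$ not containing $z$. Hence $\alpha|_{X\setminus Z'}=0$, which contradicts minimality.

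2. By assertion 1 all the groups $H^l_j(X)$ vanish. Now apply Theorem \ref{tcd}(\ref{igen}).
\end{proof}

\subsection{On cohomology above the Krull dimension}\label{svan}

\begin{pr}\label{pvan}
For any scheme $T$ and any $j\in\z$ we have $h^n_j(T)=0$ if $n>\dim T$.
\end{pr}

\begin{proof}
Write $[X]\in D(T)$ for the free sheaf on a smooth $T$-scheme $X$; this object is compact. Call $F\in D(T)$ \emph{good} if $H^n_{Nis}(X,F)=0$ for all such $X$ and all $n>\dim X$. Every sheaf is good, since Nisnevich cohomological dimension is bounded by Krull dimension \cite[\S3, Proposition 1.8]{mv}. We claim that $\af^1$-localization preserves good objects.

Let $I=[\af^1_T]/[0]$, a direct summand of $[\af^1_T]$. Multiplication on the line gives a map $\mu:I\otimes I\to I$, for which the section $1$ is a unit. Put $F^I=R\underline{Hom}(I,F)$. Let $\Phi F$ be the cone of the map $F^I\to F$ of evaluation at $1$, and let $LF$ be the homotopy colimit of $F\to\Phi F\to\Phi^2F\to\cdots$.

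Then $F\to LF$ is the $\af^1$-localization. Indeed, the action of $I$ on $F^I$ induced by $\mu$ makes $F^I$ a retract of $F^I\otimes I$, which is zero in $\deff(T)$. So $F\to LF$ is invertible there. Moreover, any $\alpha:[X]\otimes I\to F[n]$ lifts to $F^I[n]$, by the adjoint of $\alpha\circ(\mathrm{id}\otimes\mu)$, and therefore dies in $\Phi F[n]$. Applying this to each $\Phi^kF$, we see that there are no non-zero maps $[X]\otimes I\to LF[n]$; that is, $LF$ is $\af^1$-local.

Now $H^{n+1}_{Nis}(X,F^I)$ is a summand of $H^{n+1}_{Nis}(\af^1_X,F)$, and $\dim\af^1_X=\dim X+1$. Hence if $F$ is good, then so are $\Phi F$ and $LF$. This proves the claim.

Finally, in $\deff(T)$ the object $\q\{k\}[k]$ is a retract of $[(\p^1_T)^k]$, and $\q\{k+j\}$ is a retract of the sheaf $F=[\mathbb{G}_{m,T}^{k+j}]$. So the $k$th term of the colimit in Theorem \ref{tcd}(\ref{isheaf}) is a retract of $H^{n+k}_{Nis}((\p^1_T)^k,LF)$. This group is zero, as $n+k>\dim T+k=\dim(\p^1_T)^k$.
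\end{proof}

\subsection{The stalks of $y_*\q_Y$: the main estimate}\label{sest}

\begin{theo}\label{test}
Let $y:Y\to S$ be any morphism of finite type, let $H=y_*\q_Y$, and let $K$ be a field over $S$. Then $H^l_j(K)=0$ for all $j\in\z$ and $l>\delta(Y)-\delta(K)$.
\end{theo}

\begin{proof}
Choose $N$ generators of $K$ over the corresponding residue field of $S$. They define a point $v\in\af^N_S$ with residue field $K$, so the closure $Z$ of $v$ is a model of $K$. Let $p:\af^N_S\to S$ be the projection and let $q:\af^N_Y\to\af^N_S$ be the base change of $y$. By Theorem \ref{tcd}(\ref{ifun},\ref{ibc}) we have $p^!H\cong q_*\q_{\af^N_Y}\{N\}[N]$. Therefore
$$H^l_j(W)=h^{l+N}_{j+N}(q^{-1}W),$$
naturally in the open subscheme $W\subset\af^N_S$.

Apply (\ref{eloc}) to $Z\cap W\subset W$ and pass to the colimit over the affine neighbourhoods $W$ of $v$. By Theorem \ref{tcd}(\ref{icont}) we obtain an exact sequence
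\begin{equation}\label{esq}
h^{l+N-1}_{j+N}(T^\circ)\to H^l_j(K)\to h^{l+N}_{j+N}(T),
\end{equation}
where $T=Y\times_S\spe\mathcal{O}_{\af^N_S,v}$ and $T^\circ=T\setminus q^{-1}(v)$.

As a topological space, $T$ consists of those $t\in\af^N_Y$ for which $q(t)$ specializes to $v$. For such a point
$$\delta(K)=\delta(v)\le\delta(q(t))\le\delta(t)\le\delta(Y)+N,$$
and the first inequality is strict if $t\in T^\circ$. By (\ref{edelta}) this bounds the length of chains of specializations:
$$\dim T\le\delta(Y)-\delta(K)+N,\qquad\dim T^\circ\le\delta(Y)-\delta(K)+N-1.$$
So for $l>\delta(Y)-\delta(K)$ both outer terms of (\ref{esq}) vanish by Proposition \ref{pvan}.
\end{proof}

\begin{rema}
For Theorem \ref{tmain} only regular $Y$ are needed. In that case $T$ and $T^\circ$ are regular, and Proposition \ref{pvan} for them is the consequence of Soul\'e's theorem that \cite{bon} quotes as background. A reader who accepts that background may skip \S\ref{svan} and Theorem \ref{tcd}(\ref{isheaf}).
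\end{rema}

\section{Main results: the $t$-structure $\thom$ and its integral version}\label{smain}

In \S\ref{sthom} we prove Bondarko's theorem. In \S\ref{ssh} we explain why the proof also covers motivic spectra and arbitrary bases.

\subsection{The description of $\thom$ by stalks and its consequences}\label{sthom}

\begin{defi}\label{dthom}
$\thom(S)$ is the $t$-structure on $\dm(S)$ generated by the objects
$$\mg(Y)\{j\}[\delta(Y)]=y_*\q_Y\{j\}[\delta(Y)],$$
where $j\in\z$ and $y:Y\to S$ is projective with $Y$ regular and non-empty. We denote its halves by $\dm(S)^{\le0}$ and $\dm(S)^{\ge0}$.
\end{defi}

In \cite{bon} the generators are the twists by $\{j\}$ of the effective Chow motives, that is, of the retracts of the objects $\mg(Y)(\delta(Y))[2\delta(Y)]$. These are exactly the retracts of our generators. Adding retracts does not change $\dm(S)^{\ge0}$, so the two definitions agree.

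\begin{lem}\label{lalt}
If $H\in\dm(S)^{\ge0}$, then $H^l_j(X)=0$ for all finite type $X/S$, all $j\in\z$, and all $l<-\delta(X)$.
\end{lem}

\begin{proof}
For regular projective $X$ this holds by Proposition \ref{pgen}. We show by induction on $d\ge-1$ that $H^l_j(X)=0$ whenever $\delta(X)\le d$ and $l<-d$. For $d=-1$ the scheme $X$ is empty.

Let $d\ge0$ and $l<-d$. If $\delta(X)\le d$ and $U\subset X$ is open and dense, then $\delta(X\setminus U)\le d-1$. So (\ref{eloc}) and the inductive hypothesis give
\begin{equation}\label{ebir}
H^l_j(X)\cong H^l_j(U).
\end{equation}
Some dense open subscheme of $X_{red}$ is a disjoint union of integral quasi-projective $S$-schemes. Passing to it, and then to projective closures of its components, we may assume that $X$ is integral and projective over $S$.

Take $X'\to X$ as in Theorem \ref{tdj}; then $\delta(X')=\delta(X)$. Split the extension of function fields into its separable and purely inseparable parts. Spreading out, we find a dense open $U\subset X$, with preimage $U'$, such that $U'\to U$ is a finite universal homeomorphism followed by a finite \'etale surjection. By Theorem \ref{tcd}(\ref{isplit}), $\mg(U)$ is a retract of $\mg(U')$. By (\ref{ebir}), $H^l_j(X)$ is therefore a retract of $H^l_j(X')=0$.
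\end{proof}

\begin{theo}\label{tmain}
I.1. An object $H$ of $\dm(S)$ lies in $\dm(S)^{\le0}$ (resp.\ in $\dm(S)^{\ge0}$, resp.\ in the heart) if and only if $H^l_j(K)=0$ for every field $K$ over $S$, every $j\in\z$, and every $l>-\delta(K)$ (resp.\ $l<-\delta(K)$, resp.\ $l\neq-\delta(K)$).

2. The $t$-structure $\thom(S)$ is non-degenerate.

3. All the twists $\{j\}$ are $t$-exact.

\smallskip
II. Let $a:S'\to S$ be of finite type.

1. The functor $a^!$ is $t$-exact.

2. If the fibres of $a$ have dimension $\le r$, then
$$a_*\dm(S')^{\le0}\subset\dm(S)^{\le0}\quad\text{and}\quad a_*\dm(S')^{\ge0}\subset\dm(S)^{\ge-r}.$$
In particular, quasi-finite direct images are $t$-exact.

\smallskip
III. Let $i:Z\to S$ be a closed immersion with open complement $u:U\to S$. Then $\thom(S)$ is glued from $\thom(Z)$ and $\thom(U)$; that is,
\begin{align*}
H\in\dm(S)^{\le0}&\iff u^*H\in\dm(U)^{\le0}\text{ and }i^*H\in\dm(Z)^{\le0},\\
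H\in\dm(S)^{\ge0}&\iff u^*H\in\dm(U)^{\ge0}\text{ and }i^!H\in\dm(Z)^{\ge0}.
\end{align*}
\end{theo}

\begin{proof}
I.1. Let $P^{\le0}$ and $P^{\ge0}$ be the classes defined by the first two vanishing conditions. The class $P^{\le0}$ is closed under $[1]$, extensions, and coproducts, and it contains the generators by Theorem \ref{test}. Thus $\dm(S)^{\le0}\subset P^{\le0}$. Lemma \ref{lalt}, applied to the models of $K$, gives $\dm(S)^{\ge0}\subset P^{\ge0}$.

Conversely, take a distinguished triangle $A\to H\to B$ with $A\in\dm(S)^{\le0}$ and $B\in\dm(S)^{\ge1}$. By the inclusions just proved, the stalks of $A$ at $K$ live in degrees $l\le-\delta(K)$ and those of $B$ live in degrees $l>-\delta(K)$. So the long exact sequence breaks into short exact sequences
$$0\to A^l_j(K)\to H^l_j(K)\to B^l_j(K)\to0.$$
If $H\in P^{\le0}$, then all stalks of $B$ vanish, so $B=0$ by Lemma \ref{lsupp}(2) and $H\in\dm(S)^{\le0}$. Likewise, if $H[1]\in P^{\ge0}$, then $A=0$ and $H[1]\in\dm(S)^{\ge0}$. The description of the heart follows.

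2. By assertion 1, an object of $\bigcap_n\dm(S)^{\le n}$ or of $\bigcap_n\dm(S)^{\ge n}$ has no non-zero stalks. It vanishes by Lemma \ref{lsupp}(2).

3. Twisting only changes the lower index of the stalks.

\smallskip
II.1. By adjunction, $(a^!H)^l_j(K)=H^l_j(K)$ for each field $K$ over $S'$. Apply assertion I.1.

2. Let $G$ be an object of $\dm(S')$, let $X$ be a model of a field $K$ over $S$, and let $X'=X\times_SS'$. Suppose that $G^l_j(z)=0$ for all points $z$ of the generic fibre of $X'\to X$. We claim that $(a_*G)^l_j(K)=0$.

Indeed, after shrinking $X$, an element of this stalk is represented by some $\alpha\in G^l_j(X')$; see (\ref{epush}). Choose $Z\subset X'$ as in Lemma \ref{lsupp}(1). None of its finitely many generic points lies in the generic fibre, so its image is not dense in $X$. Hence $\alpha$ vanishes over a non-empty open subscheme of $X$, as claimed.

The points $z$ in question satisfy $\delta(K)\le\delta(z)\le\delta(K)+r$. So the claim applies to all $l>-\delta(K)$ if $G\in\dm(S')^{\le0}$, and to all $l<-\delta(K)-r$ if $G\in\dm(S')^{\ge0}$. We conclude by assertion I.1.

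\smallskip
III. By part II the functors $i^!$, $u^*=u^!$, $i_*$, and $u_*$ are $t$-exact. So the left adjoints $i^*$ and $u_!$ of $i_*$ and $u^*$ preserve $\dm(-)^{\le0}$. This gives the implications from left to right. The converse ones follow from the same exactness properties and the two triangles of Theorem \ref{tcd}(\ref{iloc}).
\end{proof}

\begin{rema}\label{rmain}
1. The inclusions printed in Theorem 3.1.2(II.2) of \cite{bon} are $a_*\dm(S')^{\le0}\subset\dm(S)^{\le r}$ and $a_*\dm(S')^{\ge0}\subset\dm(S)^{\ge0}$. The first follows from ours. The second is false for every $r>0$. To see this, let $a:\af^r_S\to S$ be the projection and let $M\neq0$ lie in the heart of $\thom(S)$; such an $M$ exists by I.2 as soon as $\dm(S)\neq0$. Then $a^!M$ lies in the heart by II.1, while $a_*a^!M\cong M\{r\}[r]$ is non-zero and concentrated in degree $-r$ by I.3.

So our bounds are sharp. They agree with those of \cite{bd}, where the amplitude is $[0,r]$ in homological indexing, and with the adjoint statement on $a^*$ in Remark 3.1.3(2) of \cite{bon}.

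2. Regular schemes, Theorem \ref{tdj}, and Theorem \ref{tcd}(\ref{isplit}) were needed only for the last paragraph of the proof of Lemma \ref{lalt}.
\end{rema}

\subsection{On motivic spectra and arbitrary bases}\label{ssh}

Now let $S$ be any separated noetherian scheme of finite dimension. Let $\delta:S\to\z_{\ge0}$ be any function that satisfies (\ref{edelta}) on $S$. For example, one may take a dimension function if there is one, or $\delta(s)=\dim\overline{\{s\}}$. We extend $\delta$ to fields over $S$ as before.

Let $\mathcal{T}$ be either $\dm$ or the stable motivic homotopy category $SH$, with unit objects $\mathbf{1}_X$. Stalks in $\mathcal{T}(S)$ are given by the formulas of Definition \ref{dstalk}. Following \cite{bd}, let $t_\delta$ be the $t$-structure generated by $x_!\mathbf{1}_X\{j\}[\delta(X)]$, for all $j\in\z$ and all finite type $x:X\to S$ with $X\neq\emptyset$. In the setting of \S\ref{sthom} we have $t_\delta=\thom$ by Lemma \ref{lalt}.

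\begin{theo}\label{tsh}
All assertions of Theorem \ref{tmain} hold for the $t$-structure $t_\delta$ on $\mathcal{T}(S)$.
\end{theo}

\begin{proof}
First we check (\ref{edelta}) on a finite type $S$-scheme. Let $x'\neq x$ be a specialization of $x$, and let $s',s$ be their images in $S$. The dimension inequality \cite[Theorem 15.5]{mat} gives
$$1\le\dim\mathcal{O}_{\overline{\{x\}},x'}\le\dim\mathcal{O}_{\overline{\{s\}},s'}+\trdeg(k(x)/k(s))-\trdeg(k(x')/k(s')).$$
Since $\dim\mathcal{O}_{\overline{\{s\}},s'}\le\delta(s)-\delta(s')$, the right hand side is at most $\delta(x)-\delta(x')$.

Next, parts \ref{ifun}--\ref{icont} of Theorem \ref{tcd} also hold for $SH$; see \cite{ayo}, \cite[Theorem 2.4.50 and \S4.2]{cd}, and \cite[Appendix C]{hoy}. Proposition \ref{pvan} for $SH$ is given by \cite[Theorems 4.14 and 5.2]{voe}. (The proof in \S\ref{svan} also applies, with Nisnevich sheaves of $S^1$-spectra in place of complexes, since connective sheaves are good; cf.\ \cite[Proposition 3.1]{ss}.) Thus all results of \S\ref{sstalks} hold for $\mathcal{T}$.

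The conclusion of Lemma \ref{lalt} holds for $t_\delta$ by definition. The proof of that lemma, without its last paragraph, shows that the vanishing stated in it holds for all $X$ once it holds for projective $X$. Hence $t_\delta$ is generated by the objects $y_*\mathbf{1}_Y\{j\}[\delta(Y)]$ with $Y$ projective over $S$ and possibly singular. Theorem \ref{test} applies to these objects, and the proof of Theorem \ref{tmain} goes through unchanged.
\end{proof}

\begin{rema}
The examples covered by the main theorem of \cite{bd} are $SH[1/p]$ for schemes over a field of characteristic exponent $p$, motives over such schemes with $p$ inverted, and rational motives for schemes essentially of finite type over an excellent scheme of dimension less than $4$. We know of no earlier proof of Theorem \ref{tsh} for $SH$ itself in mixed characteristic.
\end{rema}

\begin{thebibliography}{DFJK21}

\bibitem[AJS03]{ajs} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, M.J. Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003), 2523--2543.

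\bibitem[Ayo07]{ayo} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, I, II, Ast\'erisque 314, 315 (2007).

\bibitem[Bon14]{bon} M.V. Bondarko, \emph{On perverse homotopy $t$-structures, coniveau spectral sequences, cycle modules, and relative Gersten weight structures}, arXiv:1409.0525.

\bibitem[BD17]{bd} M.V. Bondarko, F. D\'eglise, \emph{Dimensional homotopy $t$-structures in motivic homotopy theory}, Adv. Math. 311 (2017), 91--189; arXiv:1512.06044.

\bibitem[BK25]{bk} T. Bouis, A. Kundu, \emph{$\af^1$-connectivity of motivic spaces}, arXiv:2512.10712.

\bibitem[CD19]{cd} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019; arXiv:0912.2110.

\bibitem[CM21]{cm} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021), 981--1076.

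\bibitem[DFJK21]{dfjk} F. D\'eglise, J. Fasel, F. Jin, A.A. Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021), 533--583; arXiv:2005.10147.

\bibitem[Hoy14]{hoy} M. Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014), 3603--3658.

\bibitem[dJ97]{dj} A.J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997), 599--621.

\bibitem[Mat86]{mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mor04]{morintro} F. Morel, \emph{An introduction to $\af^1$-homotopy theory}, in: Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes XV, 2004, 357--441.

\bibitem[Mor05]{mor} F. Morel, \emph{The stable $\af^1$-connectivity theorems}, $K$-Theory 35 (2005), 1--68.

\bibitem[MV99]{mv} F. Morel, V. Voevodsky, \emph{$\af^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

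\bibitem[PS14]{ps} V. Pilloni, B. Stroh, \emph{Fonctions de dimension}, Expos\'e XIV in: Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).

\bibitem[SS18]{ss} J. Schmidt, F. Strunk, \emph{Stable $\af^1$-connectivity over Dedekind schemes}, Ann. $K$-Theory 3 (2018), 331--367; arXiv:1602.08356.

\bibitem[Sou85]{sou} C. Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. 37 (1985), 488--550.

\bibitem[Voe98]{voe} V. Voevodsky, \emph{$\af^1$-homotopy theory}, Proceedings of the ICM (Berlin, 1998), Doc. Math., Extra Vol. I, 579--604.

\end{thebibliography}

\end{document}
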